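\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\LARGE\bfseries Matroid Packing Games: A Short Proof for\\[2pt] the Least Core and the Nucleolus\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Liu, Xiao, Chen and Fang~\cite{LXCF26} that the nucleolus of a matroid packing game is proportional to the height function of an exchange graph, and can therefore be computed in polynomial time from an independence oracle. The proof rests on a regrouping lemma: the elements of $kq$ bases that use no element more than $q$ times can be rearranged into $q$ packings of $k$ disjoint bases. This lemma turns each arc of the graph into a list of coalitions. The same lists determine the core, the least core and the nucleolus. One argument covers both empty and nonempty cores, and it verifies the nucleolus directly from the definition.
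\end{abstract}
\begin{quote}
\small\noindent\textbf{Keywords.} Cooperative game; matroid packing; least core; nucleolus; integer decomposition.
\end{quote}

\section{Introduction}

Packing disjoint bases in a matroid is a classical problem, of which packing spanning trees is the best known case. It becomes a cooperative game when each element is a player and a coalition earns one unit for each of the disjoint bases it can form. For graphic matroids this is the network strength game of Ba\"iou and Barahona~\cite{BB20}. The general matroid packing game was introduced by Liu, Xiao, Chen and Fang~\cite{LXCF26}.

The standard ways to divide the revenue of a game are the core, the least core~\cite{MPS79} and the nucleolus~\cite{Sch69}. The nucleolus is usually found by Maschler's scheme~\cite{MPS79}, a sequence of linear programs with a constraint for every coalition. For several games on graphs, a partial order on blocks of edges makes the scheme tractable. This was shown for spanning connectivity games~\cite{ALPS09} and, under the assumption of a nonempty core, for network strength games~\cite{BB20} and arboricity games~\cite{XF23}. Ebert and Ellerbrock~\cite{EE26} removed that assumption by combining the ellipsoid method with an algorithm for non-zero matroid bases. Their approach gives polynomial time but no formula.

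The main theorem of~\cite{LXCF26} gives a formula for every matroid: each player is paid in proportion to its level in the exchange graph of a maximum fractional base packing. Our contribution is a simpler proof of this theorem, including the descriptions of the core and the least core and the polynomial time bound. The statements and the algorithm are those of~\cite{LXCF26}.

The hard step is to show, when the core is empty, that the payoff difference along an arc is controlled by the excesses of coalitions. In~\cite[Lemma~10]{LXCF26} this is done by reducing to consecutive blocks, constructing an auxiliary allocation, perturbing a convex combination of bases of the union matroid, and extracting a single exchange in that matroid. The nonempty core has a separate proof through essential coalitions. For covering games, Liu, Xiao and Fang~\cite[Lemmas~4.2 and~4.4]{LXF26a} later found a shorter route. They show that the union matroid has the same blocks and order as the original matroid, and then use a second fractional solution and a second exchange graph to reduce the second program of Maschler's scheme.

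Our proof needs neither the extraction of an exchange nor the comparison of two orders. We clear the denominators of the packing, make a single exchange in the resulting list of bases, and regroup the list into coalitions. The excesses of these coalitions add up to the payoff difference along the arc, up to a constant (Lemma~\ref{lem:arc}). Adding a root to the graph makes the nonnegativity and zero constraints into arcs as well. The least core is then immediate, and the nucleolus follows by comparing the candidate with an arbitrary other allocation.

Several ingredients are borrowed. Lemma~\ref{lem:excess} and the rank estimate in Lemma~\ref{lem:regroup} follow arguments in~\cite{LXCF26}, and the use of levels goes back to~\cite{ALPS09}. Lemma~\ref{lem:regroup} is an integer decomposition statement of a classical kind; see~\cite{McD83}. Writing an integer direction as a sum of excesses by means of a capacitated packing theorem appears in~\cite[Lemma~5.2]{LXF26b}, for connector games with nonempty core. Regrouping is what makes that idea work here when the core is empty. All of our lemmas are proved below.

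Section~2 sets up the game, the regrouping lemma and the graph. Section~3 treats the core and the least core, and Section~4 the nucleolus.

\section{Preliminaries and Definitions}

\subsection{Cooperative game}

Let $N$ be a finite set of players and let $\gamma:2^N\to\mathbb R_{\ge0}$ satisfy $\gamma(\emptyset)=0$. We write $x(S)=\sum_{v\in S}x(v)$, and $\chi^S$ for the incidence vector of $S\subseteq N$. An \emph{allocation} is a vector $x\in\mathbb R^N_{\ge0}$ with $x(N)=\gamma(N)$. The \emph{excess} of a coalition $S\subseteq N$ is $e(S,x)=x(S)-\gamma(S)$.

The \emph{core} consists of the allocations with no negative excess. The \emph{least core} consists of the allocations that maximize $\min_{S\subseteq N}e(S,x)$, and this maximum is denoted by $\varepsilon_1^*$. Let $\theta(x)$ list the excesses of the nonempty proper coalitions in nondecreasing order. The \emph{nucleolus} is the allocation for which $\theta(x)$ is lexicographically largest. We identify it by the following standard observation.

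\begin{lemma}\label{lem:compare}
Let $x\ne y$ be allocations and let $\mathcal D=\{S\subseteq N:x(S)\ne y(S)\}$. If some $S_0\in\mathcal D$ satisfies $e(S_0,y)<e(S,x)$ for all $S\in\mathcal D$, then $\theta(x)>_{\rm lex}\theta(y)$.
\end{lemma}

\begin{proof}
Let $t=\min_{S\in\mathcal D}e(S,y)$, and note that $\emptyset,N\notin\mathcal D$. Coalitions outside $\mathcal D$ contribute the same entries to both vectors. Coalitions in $\mathcal D$ contribute only entries larger than $t$ to $\theta(x)$. So the two vectors have the same entries below $t$, and $t$ occurs more often in $\theta(y)$.
\end{proof}

\subsection{Matroid packing game}

Let $\mathcal M$ be a matroid on $N$ with rank function $r$ and $r(N)>0$. Algorithms access $\mathcal M$ through an independence oracle.

\begin{definition}
In the \emph{matroid packing game} $\Gamma_{\mathcal M}=(N,\gamma)$, the value $\gamma(S)$ is the largest number of pairwise disjoint bases of $\mathcal M$ inside $S$. We put $k=\gamma(N)\ge1$.
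\end{definition}

We use three classical theorems, valid for every matroid and all positive integers $j,q$.
\begin{enumerate}
\item[(M1)] \emph{Exchange} (Brualdi; \cite[Corollary~39.12a]{Schr03}). For any bases $B,B'$ there is a bijection $\pi:B\setminus B'\to B'\setminus B$ such that $B-u+\pi(u)$ is a base for each $u\in B\setminus B'$.
\item[(M2)] \emph{Union} (Nash-Williams; \cite[Corollary~42.1a]{Schr03}). The unions of $j$ independent sets are the independent sets of a matroid $\mathcal M^j$, whose rank function is $r_j(U)=\min_{T\subseteq U}\bigl(|U\setminus T|+j\,r(T)\bigr)$.
\item[(M3)] \emph{Partition} (Edmonds~\cite{Edm65}). If $b\in\mathbb Z^N_{\ge0}$ satisfies $b(U)\le q\,r(U)$ for all $U\subseteq N$, then $b$ is the sum of the incidence vectors of $q$ independent sets.
\end{enumerate}
The form (M3) is Edmonds' theorem after each element $v$ is replaced by $b(v)$ parallel copies.

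\subsection{Matroid base packing}

A \emph{fractional base packing} gives the bases weights $\lambda_B\ge0$ so that every \emph{load} $c(v)=\sum_{B\ni v}\lambda_B$ is at most one. A \emph{maximum base packing} consists of $k$ disjoint bases, each given weight one. Let $\rho_f^*\ge k$ be the largest total weight of a fractional base packing. By linear programming duality, there is a vector $z\ge0$ with
\begin{equation}\label{eq:dual}
z(N)=\rho_f^*\qquad\text{and}\qquad z(B)\ge1\quad\text{for every base }B.
\end{equation}
A maximum base packing can be found in polynomial time, and so can a maximum fractional base packing with polynomially many positive weights~\cite[Theorem~42.5 and Corollary~42.7a]{Schr03}.

\begin{lemma}[Regrouping]\label{lem:regroup}
Let $b$ be the sum of the incidence vectors of $kq$ bases, not necessarily distinct. If $b(v)\le q$ for all $v\in N$, then $b=\chi^{K_1}+\dots+\chi^{K_q}$, where each $K_i$ is a union of $k$ disjoint bases.
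\end{lemma}

\begin{proof}
For $T\subseteq U\subseteq N$ we have $b(U)=b(U\setminus T)+b(T)\le q|U\setminus T|+kq\,r(T)$. Thus $b(U)\le q\,r_k(U)$ by (M2). By (M3) applied to $\mathcal M^k$, we can write $b=\chi^{K_1}+\dots+\chi^{K_q}$ with each $K_i$ a union of $k$ independent sets of $\mathcal M$. Since $b(N)=kq\,r(N)$, each $K_i$ has the largest possible size $k\,r(N)$. Its $k$ independent sets are therefore disjoint bases.
\end{proof}

\subsection{The rooted exchange graph}\label{sec:graph}

Fix a fractional base packing $\lambda$ whose total weight $\sigma$ is $k$ or $\rho_f^*$. Put
\[
N_0=\{v\in N:c(v)<1\},\qquad \varepsilon=k\Bigl(\frac k\sigma-1\Bigr)\le0 .
\]

\begin{definition}
The \emph{rooted exchange graph} $G$ has vertex set $N\cup\{o\}$, where $o$ is a new vertex, and the following arcs:
\begin{enumerate}
\item[(1)] $(u,v)$, whenever some base $B$ with $\lambda_B>0$ has $u\in B$, $v\in N\setminus B$ and $B-u+v$ a base;
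\item[(2)] $(o,v)$ for every vertex $v$, including the loop $(o,o)$;
\item[(3)] $(u,o)$ for every $u\in N_0$.
\end{enumerate}
Every vector on $N$ is given the value $0$ at $o$. An allocation $y$ is \emph{monotone} if $y(u)\le y(v)$ for every arc $(u,v)$.
\end{definition}

A monotone allocation is constant on each strongly connected component (SCC) of $G$. In particular, it vanishes on the SCC of $o$, which contains $N_0$.

Call an arc \emph{crossing} if it joins two different SCCs. The \emph{height} $h(v)$ is the largest number of crossing arcs on a directed walk from $o$ to $v$. The definition gives two properties.
\begin{enumerate}
\item[(H1)] The height is constant on each SCC, is zero exactly on the SCC of $o$, and increases by at least one along each crossing arc.
\item[(H2)] Each SCC of height $i\ge1$ is entered by an arc from a vertex of height $i-1$.
\end{enumerate}
For (H2), take the last crossing arc of a walk that attains the height.

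\begin{remark}\label{rem:dictionary}
The arcs of type (1) form the exchange graph of~\cite{LXCF26}. The SCC of $o$ consists of $o$ and the elements that can reach $N_0$ in that graph. The other SCCs are the blocks of~\cite{LXCF26}, and the blocks of height $i$ form the $i$th layer of its hierarchy partition. If that layer has $n_i$ elements, then $h(N)=\sum_i i\,n_i$.
\end{remark}

The graph depends only on which weights are positive and which loads equal one. These conditions, together with the rational total $\sigma$, form a system of rational linear equations and strict inequalities. We may therefore assume that the weights are rational. Let $d$ be $k$ times a common denominator of the weights, and let $\mathcal L$ be the list containing $d\lambda_B$ copies of each base $B$. Its length $d\sigma$ is a multiple of $k$. Each element lies in at most $d$ members of $\mathcal L$, and each element of $N_0$ lies in at most $d-1$. This list is used only in the proof, so its length does not affect the running time.

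\section{Characterization of the core and the least core of $\Gamma_{\mathcal M}$}

We first express excesses through arcs and arcs through excesses. The characterizations follow by combining the two.

\subsection{Excesses and arcs}

\begin{lemma}\label{lem:excess}
For each coalition $S$ there is a list $A_S$ of arcs such that every monotone allocation $y$ satisfies
\begin{equation}\label{eq:excess}
e(S,y)=\gamma(S)\Bigl(\frac k\sigma-1\Bigr)+\sum_{(u,v)\in A_S}\bigl(y(v)-y(u)\bigr).
\end{equation}
The first term on the right is at least $\varepsilon$.
\end{lemma}

\begin{proof}
Let $B$ be a base with $\lambda_B>0$ and let $B'$ be any base. By (M1), $y(B')-y(B)$ is a sum of differences $y(v)-y(u)$ over arcs that do not depend on $y$. In particular $y(B')\ge y(B)$, so $y(B)$ is the same for all $B$ with $\lambda_B>0$. As $y$ vanishes on $N_0$, we have $\sum_B\lambda_B\,y(B)=\sum_{v\in N}c(v)y(v)=k$. The common value is thus $k/\sigma$, and each $y(B')$ equals $k/\sigma$ plus a sum of arc differences.

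Now split $S$ into $\gamma(S)$ disjoint bases and some remaining elements, and use the arc $(o,v)$ for each remaining element $v$. This gives~\eqref{eq:excess}. The last claim follows from $\gamma(S)\le k\le\sigma$.
\end{proof}

\begin{lemma}\label{lem:arc}
For each arc $(u,v)$ there is a nonempty list of coalitions $S_1,\dots,S_q$ such that every allocation $y$ satisfies
\begin{align}
\sum_{i=1}^q y(S_i)&=dk+y(v)-y(u),\label{eq:sum}\\
\sum_{i=1}^q\bigl(e(S_i,y)-\varepsilon\bigr)&\le y(v)-y(u).\label{eq:arc}
\end{align}
\end{lemma}

\begin{proof}
Put $m=d\chi^N+\chi^v-\chi^u$, where $\chi^w=\chi^{\{w\}}$ for $w\in N$ and $\chi^o=0$. It suffices to find coalitions with
\[
\sum_i\chi^{S_i}=m\qquad\text{and}\qquad\sum_i\bigl(\gamma(S_i)+\varepsilon\bigr)\ge dk .
\]
If the arc has type (1), replace one copy of the corresponding base $B$ in $\mathcal L$ by $B-u+v$. Otherwise leave $\mathcal L$ unchanged. In each case we have $d\sigma$ bases whose incidence vectors sum to a vector $b\le m$.

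If $\sigma=k$, then $\varepsilon=0$. Take these $dk$ bases as coalitions, together with $m(w)-b(w)$ copies of each singleton $\{w\}$.

If $\sigma>k$, put $q=d\sigma/k$. This integer exceeds $d$, so $b(w)\le m(w)\le d+1\le q$ for all $w\in N$. Regroup $b$ into $K_1,\dots,K_q$ by Lemma~\ref{lem:regroup}. Each element $w$ is missing from $q-b(w)$ of these sets, and we add it to $m(w)-b(w)$ of them. The resulting coalitions have incidence vectors summing to $m$. Each has value $k$, and $q(k+\varepsilon)=qk^2/\sigma=dk$.
\end{proof}

\begin{corollary}\label{cor:monotone}
Every allocation $y$ satisfies $\min_S e(S,y)\le\varepsilon$, with equality if and only if $y$ is monotone. A monotone allocation exists if and only if $h(N)>0$.
\end{corollary}

\begin{proof}
The inequality is~\eqref{eq:arc} for the loop $(o,o)$. If all excesses are at least $\varepsilon$, then~\eqref{eq:arc} shows that $y$ is monotone. The converse is Lemma~\ref{lem:excess}.

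If $h(N)>0$, then $kh/h(N)$ is a monotone allocation by (H1). If $h(N)=0$, then every player lies in the SCC of $o$, and a monotone allocation would have total $0$ rather than $k$.
\end{proof}

\subsection{The characterizations}

\begin{theorem}\label{thm:core}
\begin{enumerate}
\item[(a)] Let $\lambda$ be a maximum base packing. The core of $\Gamma_{\mathcal M}$ is the set of monotone allocations, and it is nonempty if and only if $h(N)>0$.
\item[(b)] Let $\lambda$ be a maximum fractional base packing. Then $h(N)>0$, the least core of $\Gamma_{\mathcal M}$ is the set of monotone allocations, and $\varepsilon_1^*=k^2/\rho_f^*-k$. In particular, the core is nonempty if and only if $k=\rho_f^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Corollary~\ref{cor:monotone} with $\varepsilon=0$. For (b), take $z$ as in~\eqref{eq:dual}. The allocation $y=kz/\sigma$ has $y(S)\ge\gamma(S)k/\sigma$, and hence $e(S,y)\ge\varepsilon$, for every $S$. So the bound of Corollary~\ref{cor:monotone} is attained, and the claims follow from that corollary.
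\end{proof}

\section{The nucleolus of $\Gamma_{\mathcal M}$}

In this section $\lambda$ is any maximum fractional base packing. When the core is nonempty, Theorem~\ref{thm:core}(b) allows us to take a maximum base packing.

\begin{theorem}\label{thm:nucleolus}
The nucleolus of $\Gamma_{\mathcal M}$ is $x=\delta h$, where $\delta=k/h(N)$.
\end{theorem}

\begin{proof}
By (H1) and Theorem~\ref{thm:core}(b), $x$ is a monotone allocation and all its excesses are at least $\varepsilon$. Let $y\ne x$ be an allocation and let $\mathcal D=\{S:x(S)\ne y(S)\}$. We find a coalition $S_0$ as in Lemma~\ref{lem:compare}. If $y$ is not monotone, Corollary~\ref{cor:monotone} gives a coalition with $e(S_0,y)<\varepsilon$, and this one works. So assume that $y$ is monotone.

Let $S\in\mathcal D$. The list $A_S$ contains a crossing arc, for otherwise the sum in~\eqref{eq:excess} would vanish for both $x$ and $y$. Along this arc $x$ increases by at least $\delta$. Hence
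\begin{equation}\label{eq:gap}
e(S,x)\ge\varepsilon+\delta\qquad\text{for all }S\in\mathcal D .
\end{equation}

Since $y\neq x$ and $y(N)=x(N)$, there is an SCC on which $y<x$. Choose one of least height. Its height is positive, because both allocations vanish at height zero. By (H2), an arc $(u,v)$ enters it with $h(u)=h(v)-1$. We have $y(u)\ge x(u)$ by the choice of the SCC, so
\[
y(v)-y(u)<x(v)-x(u)=\delta .
\]
Take the coalitions that Lemma~\ref{lem:arc} gives for this arc. By~\eqref{eq:sum}, their total payoffs under $x$ and $y$ differ, so one of them, say $S_0$, lies in $\mathcal D$. Since $y$ is monotone, every term on the left of~\eqref{eq:arc} is nonnegative. Therefore
\[
e(S_0,y)\le\varepsilon+y(v)-y(u)<\varepsilon+\delta .
\]
By~\eqref{eq:gap} and Lemma~\ref{lem:compare}, $\theta(x)>_{\rm lex}\theta(y)$.
\end{proof}

By Remark~\ref{rem:dictionary}, a player in the $i$th layer receives $ik/(n_1+2n_2+\cdots)$, and a player who can reach $N_0$ receives nothing. This is the formula of~\cite[Lemmas~6 and~11]{LXCF26}.

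\begin{remark}
The proof also recovers the statement of~\cite{LXCF26} on Maschler's scheme. Suppose the least core has more than one point. The second program of the scheme maximizes, over the least core, the smallest excess of a coalition whose payoff is not constant there. By~\eqref{eq:gap}, $x$ achieves at least $\varepsilon+\delta$, while $S_0$ shows that each other $y$ achieves less. Applying~\eqref{eq:arc} to $x$ gives $e(S_0,x)\le\varepsilon+\delta$. So this program has value $\varepsilon_1^*+\delta$, and $x$ is its only optimal allocation.
\end{remark}

\begin{theorem}\label{thm:algorithm}
Given an independence oracle for $\mathcal M$, one can in polynomial time decide whether the core of $\Gamma_{\mathcal M}$ is empty, test membership in the core and the least core, and compute $\varepsilon_1^*$, the blocks with their order, and the nucleolus. The nucleolus is a core allocation whenever one exists.
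\end{theorem}

\begin{proof}
Compute $k$ and a maximum fractional base packing, with $s$ positive weights, say. Building $G$ takes at most $s|N|^2$ oracle calls. Its SCCs, the acyclic graph they form, and the heights are found in linear time, the heights as longest path lengths from the SCC of $o$. Theorems~\ref{thm:core}(b) and~\ref{thm:nucleolus} now give all the answers, since the core equals the least core if $k=\rho_f^*$ and is empty otherwise.
\end{proof}

\section{Conclusion}

The matroid structure enters the proof in two places. Base exchange writes excesses in terms of arc differences, and regrouping bounds sums of excesses by arc differences. After that, the least core and the nucleolus are read off from one directed graph. It would be interesting to know which other packing games with empty core admit a regrouping lemma.

\end{document}
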